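\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title[Grauert Tubes on $SU(2)$ and the Middle Axis]{Grauert Tubes on $SU(2)$ and the Middle Axis of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grauert tube of a Riemannian manifold is called entire if the adapted complex structure exists on the whole tangent bundle. Aslam, Burns and Irvine proved that a left-invariant metric on $SU(2)$ has an entire tube exactly when its two largest eigenvalues coincide. We give a short proof directly from the definition. A single Jacobi field, along the steady rotation about the middle axis, rules out all the other metrics at once. Existence comes down to the monotonicity of a function of one real variable. We also find the exact radius for the Berger spheres whose tubes are not entire.
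\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a compact real analytic Riemannian manifold. For small $R>0$, the set $T^RM$ of tangent vectors of length less than $R$ has a unique {\em adapted complex structure}, in which the tangent bundle of each geodesic is a holomorphic curve \cite{gs,ls,s}. The largest possible $R$ is the radius of the {\em Grauert tube}, and the tube is {\em entire} if $R=\infty$. Lempert and Sz\H{o}ke \cite{ls} showed that an entire tube forces non-negative curvature. Examples come from bi-invariant metrics on compact groups and from their quotients, by work of Sz\H{o}ke \cite{s,s2} and Aguilar \cite{a}.

Aslam, Burns and Irvine \cite{abi} decided which left-invariant metrics on $G=SU(2)$ have entire tubes. To state their result, fix a basis $\xi_1,\xi_2,\xi_3$ of $\mfg=\mathfrak{su}(2)$ by requiring that
\begin{equation}\label{eqn:basis}
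 2im=\begin{pmatrix} m_1 & m_2-im_3\\ m_2+im_3 & -m_1\end{pmatrix}
 \qquad\text{for } m=\sum m_j\xi_j .
\end{equation}
Then $[\xi_j,\xi_{j+1}]=\xi_{j+2}$, with indices mod $3$, and the basis is orthonormal for the invariant inner product $\langle x,y\rangle=-2\tr(xy)$. Since $\mathrm{Ad}(G)=SO(3)$, an inner automorphism carries any left-invariant metric to one of the form
\[
 g_A=\langle A\,\cdot,\cdot\rangle,\qquad A=\diag(\lambda_1,\lambda_2,\lambda_3),\qquad 0<\lambda_1\le\lambda_2\le\lambda_3 .
\]

\begin{theorem}\label{thm:main}
The Grauert tube of $g_A$ is entire if and only if $\lambda_2=\lambda_3$, and it is then biholomorphic to $SL(2,\C)$. If $\lambda_2<\lambda_3$, its radius is at most $\sqrt{\lambda_2}\,t_*$, where $t_*$ is the positive root of
\begin{equation}\label{eqn:tstar}
 \tanh t=\Big(1-\frac{\lambda_2}{\lambda_3}\Big)\,t .
\end{equation}
\end{theorem}

The classification is the main result of \cite{abi}, where the radius bound is also found in the case $\lambda_1=\lambda_2$. The proof there begins by identifying an entire tube with the complexified group, using a theorem of Sz\H{o}ke on complexified actions and an argument with Bishop discs. Three cases follow. For distinct eigenvalues, the complexified integrals of the rigid body cut out curves of genus one, and Picard's theorem gives an obstruction. For $\lambda_1=\lambda_2<\lambda_3$, a second obstruction is found by computing the curvature and solving the Jacobi equations. For $\lambda_2=\lambda_3$, the quotient theorem of \cite{s2} or \cite{a} is applied.

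Our main observation is that one obstruction suffices, and that it can be seen without identifying the tube. We spin the body about its middle axis and perturb its position while keeping its angular momentum in space fixed. The resulting Jacobi field solves a first order $2\times2$ system with constant coefficients. It has one even and one odd component in the right-invariant frame, and the tube cannot extend past a non-zero imaginary root of the odd one. The intermediate value theorem supplies such a root whenever $\lambda_2<\lambda_3$. For the converse, a multiplication of $2\times2$ matrices replaces the quotient theorem. From the theory of tubes we use only the definition, together with uniqueness in order to speak of {\em the} tube.

Several of the tools are old. Lemma \ref{lem:real} is a form of an argument of Lempert and Sz\H{o}ke \cite[section 6]{ls}; see also \cite[section 4]{c}. Expanding Jacobi fields in the right-invariant frame and examining imaginary parts is the method of \cite[section 5]{abi} for Berger spheres. The map $\Phi$ used for existence appears in \cite{abi}, and is the polar map of Halverscheid and Iannuzzi \cite{hi1,hi2}, who study it for Heisenberg groups and $SL(2,\R)$ by passing to an orbit space, as we do. For recent related work on solvable groups, see Forman \cite{f}.

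Section \ref{sec:tubes} contains the one lemma on tubes that we need, and section \ref{sec:body} recalls the conservation of angular momentum. The two halves of the theorem are proved in sections \ref{sec:finite} and \ref{sec:entire}. In section \ref{sec:rmks}, which is not needed for the theorem, we show that the radius bound is attained when $\lambda_1=\lambda_2$. This answers a question in \cite[section 6]{abi}.

\section{Grauert Tubes and Jacobi Fields}\label{sec:tubes}

For a geodesic $\gamma:\R\to M$, of any constant speed, define
\[
 \hat\gamma:\C\to TM,\qquad \hat\gamma(t+is)=s\,\dot\gamma(t).
\]
A complex structure on $T^RM$, $0<R\le\infty$, is {\em adapted} if every $\hat\gamma$ is holomorphic on $\hat\gamma^{-1}(T^RM)$.

\begin{lemma}\label{lem:real}
Suppose that $T^RM$ has an adapted complex structure. Let $Y,Y_1,\dots,Y_n$ be Jacobi fields along a geodesic $\gamma$ of speed $\ell>0$, with
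\[
 Y(t)=\sum f_j(t)\,Y_j(t),\qquad t\in\R,
\]
where the $f_j$ are entire functions, real on $\R$. If $0<s_0<R/\ell$ and all the numbers $f_j(is_0)$ are real, then $Y=\sum f_j(is_0)\,Y_j$.
\end{lemma}

\begin{proof}
Any Jacobi field $Z$ along $\gamma$ is the variation field of a family of geodesics $\gamma_\eps$. On the strip $|s|<R/\ell$, put $\hat Z=\partial_\eps\hat\gamma_\eps|_{\eps=0}$. Regard $T(T^RM)$ as a holomorphic vector bundle, with $i$ acting by the adapted structure. Then $\hat Z$ is a holomorphic section of its pullback by $\hat\gamma$, because in a holomorphic chart $\hat Z$ is the $\eps$-derivative of a smooth family of holomorphic maps. In the real coordinates on $TM$ induced by a chart of $M$,
\begin{equation}\label{eqn:Zhat}
 \hat Z(t+is)=\big(Z(t),\,s\dot Z(t)\big).
\end{equation}
Hence the holomorphic section $\hat Y-\sum f_j\hat Y_j$ vanishes for $s=0$, and so on the whole strip. Evaluating at $is_0$ and using (\ref{eqn:Zhat}) again, we find that the Jacobi field $Z=Y-\sum f_j(is_0)Y_j$ has $Z(0)=\dot Z(0)=0$. Therefore $Z=0$.
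\end{proof}

\section{The Rigid Body and its Angular Momentum}\label{sec:body}

We use matrix notation on $G$. The right-invariant fields $\eta_j(h)=\xi_jh$ form a frame of $TG$. They generate left translations, so they are Killing fields of $g_A$, and restrict to Jacobi fields along every geodesic. They also give Euler's description of the geodesics as free motions of a rigid body with moments of inertia $\lambda_j$; see \cite[Appendix 2]{via}.

\begin{lemma}\label{lem:euler}
A curve $\gamma$ in $G$ is a geodesic of $g_A$ if and only if, for some constant $p\in\mfg$,
\begin{equation}\label{eqn:euler}
 A(\gamma^{-1}\dot\gamma)=\gamma^{-1}p\,\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary curve, define $p(t)$ by (\ref{eqn:euler}). Then $\langle p,\xi_j\rangle=g_A(\dot\gamma,\eta_j)$. As $\eta_j$ is Killing, $\langle\dot p,\xi_j\rangle=g_A(\nabla_{\dot\gamma}\dot\gamma,\eta_j)$. Thus $\dot p=0$ exactly when $\nabla_{\dot\gamma}\dot\gamma=0$.
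\end{proof}

\section{The cases $\lambda_2<\lambda_3$}\label{sec:finite}

\begin{proposition}\label{prop:finite}
If $\lambda_2<\lambda_3$ and $T^RG$ has an adapted complex structure, then $R\le\sqrt{\lambda_2}\,t_*$.
\end{proposition}

\begin{proof}
Put
\[
 a=\frac{\lambda_2}{\lambda_1}-1\ge0,\qquad b=1-\frac{\lambda_2}{\lambda_3}\in(0,1),\qquad \kappa=\sqrt{ab}.
\]
When $\kappa=0$, quotients by $\kappa$ stand for their limits as $\kappa\searrow0$.

Fix $p=\lambda_2\xi_2$, and let $\gamma_\eps$ solve the first order equation (\ref{eqn:euler}) with $\gamma_\eps(0)=e^{\eps\xi_1}$. These curves are geodesics, and $\gamma=\gamma_0$ is $e^{t\xi_2}$, of speed $\sqrt{\lambda_2}$. Write the Jacobi field $Y=\partial_\eps\gamma_\eps|_{\eps=0}$ as $\gamma y$, where $y(t)=\sum y_j(t)\xi_j$ and $y(0)=\xi_1$. Differentiating (\ref{eqn:euler}) in $\eps$ gives
\[
 A\big(\dot y+[\xi_2,y]\big)=\lambda_2[\xi_2,y].
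\]
Since $[\xi_2,y]=y_3\xi_1-y_1\xi_3$, this says $\dot y_1=ay_3$, $\dot y_2=0$, $\dot y_3=by_1$. Hence
\[
 y_1=\cosh\kappa t,\qquad y_2=0,\qquad y_3=b\,\frac{\sinh\kappa t}{\kappa}.
\]
Conjugation by $\gamma(t)$ rotates $\mfg$ through the angle $t$ about $\xi_2$. So $Y=(\gamma y\gamma^{-1})\gamma=f_1\eta_1+f_3\eta_3$, with entire coefficients
\[
 f_1=y_1\cos t+y_3\sin t,\qquad f_3=y_3\cos t-y_1\sin t .
\]
The function $f_1$ is even and real on $\R$, so it is real on the imaginary axis. As for $f_3$, when $0<s<\pi/(2\kappa)$ we have
\begin{equation}\label{eqn:f3}
 f_3(is)=i\cos(\kappa s)\cosh(s)\Big[\,b\,\frac{\tan\kappa s}{\kappa}-\tanh s\Big].
\end{equation}
The bracket is negative for small $s$, because $b<1$. It tends to $+\infty$ at the right end of the interval, because $b>0$. It therefore has a zero $s_0>0$. From $\tan x\ge x$ we get $\tanh s_0\ge bs_0$, that is, $s_0\le t_*$.

If $R>\sqrt{\lambda_2}\,s_0$, lemma \ref{lem:real} gives $Y=f_1(is_0)\,\eta_1$, so that $f_3\equiv0$. But $\dot f_3(0)=b-1\neq0$. Hence $R\le\sqrt{\lambda_2}\,s_0\le\sqrt{\lambda_2}\,t_*$.
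\end{proof}

\section{The cases $\lambda_2=\lambda_3$}\label{sec:entire}

Scaling the metric does not change its geodesics, so we may take $A=\diag(\lambda,1,1)$ with $\lambda\le1$. Then
\[
 A^{-1}m=m+c\,m_1\xi_1,\qquad c=\lambda^{-1}-1\ge0 .
\]
Identify $(h,m)\in G\times\mfg$ with the tangent vector $v=h\,A^{-1}(m)\in T_hG$. The geodesic with initial velocity $v$ is the classical precession of a symmetric top,
\begin{equation}\label{eqn:top}
 \gamma_v(t)=h\,e^{tm}\,k(t),\qquad k(t)=e^{tcm_1\xi_1}.
\end{equation}
Indeed, $k^{-1}mk$ has first component $m_1$, so
\[
 \gamma_v^{-1}\dot\gamma_v=k^{-1}mk+cm_1\xi_1=A^{-1}(k^{-1}mk),
\]
which is (\ref{eqn:euler}) with $p=hmh^{-1}$. Formula (\ref{eqn:top}) extends every geodesic to a holomorphic map $\C\to SL(2,\C)$. Define
\[
 \Phi:TG\to SL(2,\C),\qquad \Phi(v)=\gamma_v(i)=h\,e^{im}D,
\]
where $D=k(i)=\diag(e^{cm_1/2},e^{-cm_1/2})$.

\begin{proposition}\label{prop:entire}
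For $\lambda\le 1$ the map $\Phi$ is a diffeomorphism, and the complex structure it induces on $TG$ is adapted.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic and $v=s\dot\gamma(t)$. Then $\gamma_v(z)=\gamma(t+sz)$ for real $z$, and hence for complex $z$. Thus $\Phi\circ\hat\gamma(t+is)=\gamma(t+is)$, which is holomorphic. So the second assertion follows from the first.

Let $\mcp$ be the manifold of positive definite Hermitian $2\times 2$ matrices of determinant one. By the polar decomposition, $m\mapsto e^{2im}$ is a diffeomorphism $\mfg\to\mcp$, and the maps
\[
 TG\ni(h,m)\mapsto e^{2im},\qquad SL(2,\C)\ni x\mapsto x^*x
\]
are principal bundles over $\mcp$ for the left action of $G$. The map $\Phi$ is equivariant and covers
\[
 \Psi:\mcp\to\mcp,\qquad e^{2im}\mapsto D\,e^{2im}D .
\]
It is therefore enough to show that $\Psi$ is a diffeomorphism. We use the global coordinates $(\tau,w)\in\R\times\C$ on $\mcp$ given by
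\[
 e^{2im}=\begin{pmatrix}\rho\,e^{\tau}&\bar w\\ w&\rho\,e^{-\tau}\end{pmatrix},\qquad \rho=\sqrt{1+|w|^2}.
\]
In these coordinates
\begin{equation}\label{eqn:Psi}
 \Psi(\tau,w)=\big(\tau+c\,m_1(\tau,w),\,w\big).
\end{equation}
Let $r=\langle m,m\rangle^{1/2}$. By (\ref{eqn:basis}), $(2im)^2=r^2I$, so $e^{2im}=(\cosh r)I+\frac{\sinh r}{r}\,2im$. Comparing diagonal entries gives
\begin{equation}\label{eqn:diag}
 \cosh r=\rho\cosh\tau,\qquad m_1\frac{\sinh r}{r}=\rho\sinh\tau ,
\end{equation}
and so
\[
 m_1=(r\coth r)\tanh\tau ,
\]
with $r\coth r=1$ at $r=0$. Fix $w$. Then $r$ is an even function of $\tau$, increasing for $\tau\ge0$, and $r\coth r$ is positive and increases with $r$. Hence $m_1$ is an odd, increasing function of $\tau$. Since $c\ge0$, the smooth function $\tau\mapsto\tau+cm_1$ has derivative at least $1$ on $\R$. By (\ref{eqn:Psi}), $\Psi$ is bijective with nowhere vanishing Jacobian.
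\end{proof}

Propositions \ref{prop:finite} and \ref{prop:entire} together prove theorem \ref{thm:main}.

\section{Remarks and Questions}\label{sec:rmks}

The sign of $c$ was used only in the last two sentences of the preceding proof. The same formulas therefore apply to the remaining Berger spheres, and they determine the radius.

\begin{proposition}
If $A$ has eigenvalues $1,1,\lambda$ with $\lambda>1$, then the tube of $g_A$ has radius exactly $t_*$, the positive root of $\tanh t=(1-\lambda^{-1})\,t$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:finite} gives the upper bound. For the lower bound, reorder the axes so that $A=\diag(\lambda,1,1)$, and put $b=-c=1-\lambda^{-1}$. It suffices to show that $\Phi$ has no critical point in $T^{t_*}G$, since the pulled back complex structure is then defined and adapted there. Differentiating (\ref{eqn:diag}), we find for $r>0$ that $\partial r/\partial\tau=m_1/r$ and
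\[
 \frac{\partial m_1}{\partial\tau}=H-\frac{m_1^2}{r^2}(H-1),\qquad H=r\coth r>1 .
\]
At $r=0$ this derivative is $1$, by continuity. At a critical point $v=(h,m)$ it equals $1/b$, by (\ref{eqn:Psi}). This forces $H\ge1/b$, that is, $r\ge t_*$. Solving for $m_1^2$, we get
\[
 g_A(v,v)=r^2-bm_1^2=(1-b)\frac{r^2H}{H-1}=(1-b)\frac{r^3}{r-\tanh r}.
\]
The right side equals $t_*^2$ at $r=t_*$. It increases with $r$, because
\[
 \frac{r-\tanh r}{r^3}=\int_0^1\Big(\frac{\tanh ru}{r}\Big)^2du
\]
decreases. Hence $g_A(v,v)\ge t_*^2$.
\end{proof}

For three distinct eigenvalues, the number $\kappa>0$ of section \ref{sec:finite} is the rate of the familiar instability of rotation about the middle axis. For $\lambda_1=\lambda_2<\lambda_3$ the same Jacobi field grows linearly instead, which is why one argument covers both cases. When $\kappa>0$, the first positive zero $s_0$ of (\ref{eqn:f3}) gives the bound $\sqrt{\lambda_2}\,s_0$, which is strictly smaller than the one stated in theorem \ref{thm:main}. We do not know whether it is the exact radius.

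\begin{thebibliography}{99}

\bibitem{a} R. Aguilar, Symplectic reduction and the homogeneous complex Monge-Amp\`ere equation, \emph{Ann. Global Anal. Geom.} {\bf 19} (2001), 327--353.

\bibitem{via} V. I. Arnol'd, \emph{Mathematical Methods of Classical Mechanics}, Springer, New York, 1978.

\bibitem{abi} V. Aslam, D. Burns and D. Irvine, Left-invariant Grauert tubes on $SU(2)$, arXiv:1705.03359 (2017).

\bibitem{c} X. Chen, Riemannian manifolds with entire Grauert tube are rationally elliptic, arXiv:2101.04368 (2021).

\bibitem{f} B. Forman, Adapted complex polarizations on solvable Lie groups of dimension 3, arXiv:2610.10937 (2026).

\bibitem{gs} V. Guillemin and M. Stenzel, Grauert tubes and the homogeneous Monge-Amp\`ere equation, \emph{J. Diff. Geom.} {\bf 34} (1991), 561--570.

\bibitem{hi1} S. Halverscheid and A. Iannuzzi, Maximal complexifications of certain homogeneous Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} {\bf 355} (2003), 4581--4594.

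\bibitem{hi2} S. Halverscheid and A. Iannuzzi, A family of adapted complexifications for $SL_2(\R)$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (5) {\bf 8} (2009), 17--49.

\bibitem{ls} L. Lempert and R. Sz\H{o}ke, Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds, \emph{Math. Ann.} {\bf 290} (1991), 689--712.

\bibitem{s} R. Sz\H{o}ke, Complex structures on tangent bundles of Riemannian manifolds, \emph{Math. Ann.} {\bf 291} (1991), 409--428.

\bibitem{s2} R. Sz\H{o}ke, Adapted complex structures and Riemannian homogeneous spaces, \emph{Ann. Polon. Math.} {\bf 70} (1998), 215--220.

\end{thebibliography}
\end{document}
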